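# Integrating the energy along TPA: a short proof of Huber's bound for Gibbs partition functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Huber's bound on the number of samples needed to approximate a Gibbs partition function. We run the Tootsie Pop Algorithm (TPA) and, instead of counting its steps, integrate the energy of the sample it currently holds. The result is an unbiased estimate of the log-ratio $q$. It costs $q+1$ samples on average and has variance at most $2\ln n+\pi^2/3$, whatever the value of $q$. Averaging independent runs gives Huber's theorem with a bound more than five times smaller. No cooling schedule, product estimator or preliminary estimate of $q$ is needed.

## 1. Introduction

Let $\Omega$ be a finite set, $H:\Omega\to\mathbb R$ and $\beta>0$. Define

$$
Z(t)=\sum_{x\in\Omega}e^{-tH(x)},\qquad \mu_t(x)=\frac{e^{-tH(x)}}{Z(t)},\qquad q=\Bigl|\ln\frac{Z(\beta)}{Z(0)}\Bigr| .
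$$

An algorithm may draw independent samples from $\mu_t$ at any $t\in[0,\beta]$. It is not told $q$. It is an *$(\varepsilon,3/4)$-approximation algorithm* if, with probability at least $3/4$, its output is within a factor $1+\varepsilon$ of $Z(\beta)/Z(0)$. In applications $Z(0)$ is known, so this approximates $Z(\beta)$.

**Huber's theorem** [1, Theorem 1.1]. *Let $n\ge4$ and $0<\varepsilon\le 1/10$. Suppose $H$ takes values in $\{0,1,\dots,n\}$ or in $\{0,-1,\dots,-n\}$. Then there is an $(\varepsilon,3/4)$-approximation algorithm whose expected number of samples is at most*

$$
(q+1)\Bigl[5+(2+\ln 2n)\Bigl(14.9\ln\bigl(100(2+\ln 2n)(q+1)\bigr)+48.2\,\varepsilon^{-2}\Bigr)\Bigr].\tag{1}
$$

### Previous results

Štefankovič, Vempala and Vigoda [2] gave the first bound nearly linear in $q$. Huber's proof of (1) has three stages. It estimates $q$ with TPA [3], uses TPA again to build a well-balanced cooling schedule, and applies a paired product estimator to that schedule.

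Kolmogorov [4] refined the analysis to $O(q\varepsilon^{-2}\log n)$ samples. His example parameters give about $29\,q(9+\ln n)\varepsilon^{-2}$ for small $\varepsilon$. Harris and Kolmogorov [5], and Harris, Kolmogorov, Liu, Yin and Zhang [6], give a shorter proof of this order, with large constants. It combines the paired product estimator with a bound on the expected curvature of a random schedule.

The simplest previous proof we know is that of Guo, Liu, Yang, Yin and Zhang [7], who attain the same order non-adaptively. They construct a two-phase schedule and prove three lemmas about it. They then bound the second moment of the classical product estimator, treating the last interval separately. Their algorithm must be given an upper bound on $q$, its cost scales with that bound, and it draws about $305\,\varepsilon^{-2}$ samples per temperature. Deducing (1) from it would require an extra stage to estimate $q$, as well as better constants. They also show that, for real-valued Hamiltonians, the order $q\varepsilon^{-2}\log n$ is optimal when $\log n\le q$.

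### What is new

**Theorem 1.** *Let $n\ge1$ and $\varepsilon>0$. Suppose that $H$ takes values in $\{0\}\cup[1,n]$, or that $-H$ does. Then there is an $(\varepsilon,3/4)$-approximation algorithm whose expected number of samples is exactly $k(q+1)$, where*

$$
k=\left\lceil\frac{8\,(\ln n+\pi^2/6)}{\ln^2(1+\varepsilon)}\right\rceil .
$$

*For $\varepsilon\le1/10$ this is at most $9\,(q+1)(2+\ln n)\,\varepsilon^{-2}$.*

The bound (1) exceeds $48.2\,(q+1)(2+\ln n)\varepsilon^{-2}$, so Theorem 1 implies Huber's theorem with its stated constants. The algorithm differs from Huber's: it keeps only his first subroutine, TPA, and changes its output.

To our knowledge, the new ingredient is the variance bound for that output (Proposition 2), which follows from an exact covariance formula. The asymptotic order in Theorem 1 is not new, and unlike the algorithm of [7], ours is adaptive.

The proof uses no result from the literature, but it draws on several known ideas.

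- The sampling process is TPA, due to Huber and Schott [3], who also computed its expected cost.
- Writing $q$ as the integral of the mean energy is Kirkwood's thermodynamic integration [8].
- Viewed in continuous time, TPA is a McKean interpretation of a Feynman–Kac flow (see [9, §4.2]). Step 1 below is standard in that setting.
- Charging the variance to the change in the logarithm of the mean energy goes back to [2] and is used in [1, 4, 5, 6].

## 2. The estimator

To treat both signs at once, allow positive weights $w$ and from now on write

$$
Z(t)=\sum_x w(x)e^{-tH(x)},\qquad \mu_t(x)=\frac{w(x)e^{-tH(x)}}{Z(t)},\qquad H(x)\in\{0\}\cup[1,n].
$$

A nonnegative Hamiltonian is the case $w=1$. For a nonpositive one, the original distribution at parameter $\beta-t$ is proportional to $e^{-\beta H(x)}e^{-t|H(x)|}$. This has the form above, with weights $e^{-\beta H}$ and Hamiltonian $|H|$. In both cases $q=\ln Z(0)-\ln Z(\beta)$ in the new notation. The ratio we want is $e^{-q}$ in the first case and $e^{q}$ in the second.

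Let $m(t)$ and $v(t)$ be the mean and variance of $H$ under $\mu_t$. Differentiating the finite sums gives

$$
(\ln Z)'=-m,\qquad m'=-v,\qquad\text{and hence}\qquad q=\int_0^\beta m(t)\,dt .
$$

Think of $t$ as time. A run holds a sample $X$ and, at rate $H(X)$, replaces it by a fresh sample from the current distribution.

> **One run.** Put $T_0=0$. For $i=0,1,2,\dots$, as long as $T_i\le\beta$, draw $X_i\sim\mu_{T_i}$ and an independent exponential variable $E_i$ of mean 1, and put
> $$T_{i+1}=T_i+E_i/H(X_i)\qquad(T_{i+1}=\infty\text{ if }H(X_i)=0).$$
> The run *holds* $X_i$ during $[T_i,T_{i+1})$, and we set $Y_t=H(X_i)$ on that interval. Output
> $$S=\int_0^\beta Y_t\,dt=\sum_i H(X_i)\bigl(\min(T_{i+1},\beta)-T_i\bigr).$$

A run ends almost surely, because $H$ is bounded and an infinite sum of independent unit exponentials diverges.

**Proposition 2.** *A run uses $q+1$ samples on average, and*

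$$
\mathbb E S=q,\qquad \operatorname{Var}S\le 2\ln n+\frac{\pi^2}{3}.
$$

## 3. Proofs

### Proof of Proposition 2

If $H\equiv0$, then $S=q=0$ and the run uses one sample. So assume $H\not\equiv0$, which gives $0<m(t)\le n$.

For $s\le t$, a sample drawn at time $s$ equals $x$ and is still held at time $t$ with probability

$$
\mu_s(x)\,e^{-(t-s)H(x)}=\frac{Z(t)}{Z(s)}\,\mu_t(x).\tag{2}
$$

**Step 1: the mean.** Exactly one draw is held at time $t\in[0,\beta]$. Applying (2) to draw $i$, conditionally on $T_i$, and summing over $i$ gives

$$
\mathbb P(x\text{ is held at time }t)=\mu_t(x)\cdot\mathbb E\sum_{i:\,T_i\le t}\frac{Z(t)}{Z(T_i)} .
$$

The last factor does not depend on $x$, so summing over $x$ shows that it equals 1. Thus *the sample held at time $t$ has law $\mu_t$*. The same argument applies to a run started at any time $T_0\in[0,t]$. In particular,

$$
\mathbb ES=\int_0^\beta m(t)\,dt=q .
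$$

**Step 2: the covariance.** Fix $0\le s\le t\le\beta$. We compute $\operatorname{Cov}(Y_s,Y_t)=\mathbb E[Y_s(Y_t-m(t))]$ by splitting on whether a draw is made in $(s,t]$.

If one is, condition on the time of the first such draw and on everything before it. This determines $Y_s$, and what follows is a fresh run started at that time. By Step 1, $Y_t-m(t)$ has conditional mean zero. So this event contributes nothing.

Otherwise, one sample is held throughout $[s,t]$. By Step 1 and the memorylessness of the exponential distribution, the probability that this happens and the sample is $x$ equals the left side of (2). Therefore

$$
\operatorname{Cov}(Y_s,Y_t)=\frac{Z(t)}{Z(s)}\sum_x\mu_t(x)\,H(x)\bigl(H(x)-m(t)\bigr)=\frac{Z(t)}{Z(s)}\,v(t).
$$

Integrating over $s$ and $t$, and writing $s=t-u$, we obtain

$$
\operatorname{Var}S=2\int_0^\beta v(t)\int_0^t\frac{Z(t)}{Z(t-u)}\,du\,dt.\tag{3}
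$$

**Step 3: the variance.** Fix $t$ and put $y=m(t)$. We have $Z(t-u)/Z(t)=\mathbb E_{\mu_t}e^{uH}$, and for $u\ge0$,

$$
\mathbb E_{\mu_t}e^{uH}\ge e^{uy},\qquad \mathbb E_{\mu_t}e^{uH}\ge 1+y(e^u-1).
$$

The first is Jensen's inequality. The second is Bernoulli's inequality $(1+a)^h\ge1+ha$ with $a=e^u-1$, which holds for $h=0$ and for $h\ge1$. Hence the inner integral in (3) is at most

$$
g(y)=\begin{cases}\displaystyle\int_0^\infty e^{-uy}\,du=\frac1y, & y\ge1,\\[3mm] \displaystyle\int_0^\infty\frac{du}{1+y(e^u-1)}=\frac{\ln(1/y)}{1-y}, & 0<y<1.\end{cases}
$$

(For the second integral, substitute $r=e^{-u}$.) Now change variables to $y=m(t)$ in (3). Since $dy=-v(t)\,dt$,

$$
\operatorname{Var}S\le2\int_{m(\beta)}^{m(0)}g(y)\,dy\le 2\int_0^1\frac{\ln(1/y)}{1-y}\,dy+2\int_1^n\frac{dy}{y}=\frac{\pi^2}{3}+2\ln n .
$$

The last equality uses $\sum_{j\ge0}\int_0^1y^j\ln(1/y)\,dy=\sum_{j\ge0}(j+1)^{-2}=\pi^2/6$.

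**Step 4: the cost.** Let $N$ be the number of draws. Given $T_i\le\beta$ and $X_i$, put $c=(\beta-T_i)H(X_i)$. Draw $i$ contributes $\min(E_i,c)$ to $S$, and it is followed by another draw exactly when $E_i\le c$. Moreover,

$$
\mathbb E\min(E_i,c)=1-e^{-c}=\mathbb P(E_i\le c).
$$

Taking expectations and summing these nonnegative terms over $i$ gives $\mathbb ES=\mathbb E[N-1]$. So $\mathbb EN=q+1$. ∎

### Proof of Theorem 1

Let $\bar S$ be the average output of $k$ independent runs. By Proposition 2, these use $k(q+1)$ samples on average, and Chebyshev's inequality gives

$$
\mathbb P\bigl(|\bar S-q|>\ln(1+\varepsilon)\bigr)\le\frac{2\ln n+\pi^2/3}{k\,\ln^2(1+\varepsilon)}\le\frac14 .
$$

Output $e^{-\bar S}$ if the original Hamiltonian was nonnegative, and $e^{\bar S}$ otherwise. With probability at least $3/4$, this is within a factor $1+\varepsilon$ of the desired ratio.

If $\varepsilon\le1/10$, then $\ln(1+\varepsilon)\ge\varepsilon-\varepsilon^2/2\ge0.95\,\varepsilon$. Since $8/0.95^2<9$ and $\pi^2/6<1.7$,

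$$
k\le 9(\ln n+1.7)\,\varepsilon^{-2}+1\le 9(2+\ln n)\,\varepsilon^{-2}.\qquad∎
$$

## References

[1] M. Huber, Approximation algorithms for the normalizing constant of Gibbs distributions, *Ann. Appl. Probab.* 25 (2015), 974–985. arXiv:1206.2689.

[2] D. Štefankovič, S. Vempala and E. Vigoda, Adaptive simulated annealing: a near-optimal connection between sampling and counting, *J. ACM* 56(3) (2009), Article 18.

[3] M. Huber and S. Schott, Random construction of interpolating sets for high-dimensional integration, *J. Appl. Probab.* 51 (2014), 92–105. arXiv:1112.3692.

[4] V. Kolmogorov, A faster approximation algorithm for the Gibbs partition function, *Proc. Mach. Learn. Res.* 75 (2018), 228–249. arXiv:1608.04223.

[5] D. G. Harris and V. Kolmogorov, Simple parallel estimation of the partition ratio for Gibbs distributions, arXiv:2505.18324 (2025).

[6] D. G. Harris, V. Kolmogorov, H. Liu, Y. Yin and Y. Zhang, Near-optimal parallel approximate counting via sampling, arXiv:2604.01263 (2026).

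[7] H. Guo, H. Liu, X. Yang, Y. Yin and Y. Zhang, Optimal simulated annealing for partition function estimation, arXiv:2609.20337 (2026).

[8] J. G. Kirkwood, Statistical mechanics of fluid mixtures, *J. Chem. Phys.* 3 (1935), 300–313.

[9] P. Del Moral, P. E. Jacob, A. Lee, L. Murray and G. W. Peters, Feynman–Kac particle integration with geometric interacting jumps, arXiv:1211.7191 (2012).
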